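\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{ytableau}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\row}{\mathrm{row}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Backward slides and the inhomogeneous TASEP]{Backward slides on composition diagrams and product formulas for the inhomogeneous TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define backward slides for weighted fillings of composition diagrams, reminiscent of Tewari's jeu de taquin for composition tableaux. The slides induce operators on partitions, and the resulting Pieri rule is the balance equation of the inhomogeneous TASEP on a ring. This yields a formula for every stationary weight. As an application, we prove the converse of a theorem of Kim and Williams: a stationary weight is a monomial times a product of Schubert polynomials only if the state is evil-avoiding. The same holds for products of key polynomials, and more generally of dual characters of flagged Weyl modules.
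\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this article we determine which stationary weights of the inhomogeneous totally asymmetric simple exclusion process (TASEP) on a ring are products of Schubert polynomials. In this Markov chain, particles $1,\ldots,n$ occupy the sites of a cycle, and a particle $a$ changes places with a larger particle $b$ on its right at rate $x_a-y_b$. The homogeneous chain was solved by Ferrari and Martin \cite{FM} using multiline queues, and it governs Lam's random walk on the affine symmetric group \cite{Lam}. Lam and Williams \cite{LW} introduced the case $y=0$ and observed that many of its stationary weights are products of Schubert polynomials.

A multiline queue formula for $y=0$ was conjectured by Ayyer and Linusson \cite{AL} and proved by Arita and Mallick \cite{AM}. Cantini \cite{Cantini} introduced the parameters $y$ and obtained products of double Schubert polynomials for $n$ special states. The strongest product formula is due to Kim and Williams \cite{KW}. It covers the states that, when read starting from the particle $1$, avoid the patterns $2413$, $3214$, $4132$ and $4213$. They call these states \emph{evil-avoiding}, and they conjecture that the weight of every other state is proportional to a positive sum of at least two Schubert polynomials.

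Two assertions are combined in this conjecture. Positivity is the earlier conjecture of Lam and Williams, and we do not treat it here. The assertion added by Kim and Williams is that their product formulas stop at the evil-avoiding states. It is supported by the tables for $n\leq 5$ in \cite{KW,LW}, and we know of no earlier result for general $n$. We prove it in a strong form: no other weight is a monomial times a Schubert polynomial, or times a product of Schubert polynomials, or even times a product of dual characters of arbitrary flagged Weyl modules.

For this we need exact formulas for states that are not evil-avoiding, and we obtain them by an argument that resembles one of Tewari \cite{Tewari}. He defines backward jeu de taquin slides on composition tableaux and shows that the effect of a slide on the shape does not depend on the filling. The slides thus become operators on shapes, and summing over the starting positions gives a Pieri rule. Our argument has similar steps for a different family of fillings of composition diagrams. Our slides preserve weighted sums of fillings, whereas his act on individual tableaux.

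Several other ingredients have precedents. Our fillings resemble the non-attacking fillings of Haglund, Haiman and Loehr \cite{HHL}. The passage from bounded partitions to states of the TASEP goes back to \cite{Lam}; see also \cite{LO}. For $y=0$ our formula is a flagged version of the raising operator formula for $k$-Schur functions of Blasiak, Morse, Pun and Summers \cite{BMPS}. Lemma~\ref{lem:slide} is close in spirit to their mirror lemma, and Lemma~\ref{lem:rect} is an analogue of the $k$-rectangle property of Lapointe and Morse \cite{LM}.

The article is arranged in the following way. Sections~\ref{sec:poly} and~\ref{sec:tasep} recall the polynomials and the Markov chain. Section~\ref{sec:operators} introduces our diagrams and slide operators. Section~\ref{sec:results} states the Pieri rule (Theorem~\ref{thm:pieri}), the formula for the weights (Theorem~\ref{thm:formula}) and the classification (Theorem~\ref{thm:main}). The first two are proved in Section~\ref{sec:pieri}. In Section~\ref{sec:faces} we compute a specialization of the weight of any state that is not evil-avoiding, and in Section~\ref{sec:converse} we show that no product has such a specialization.

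\section{Background on polynomials}\label{sec:poly}
We write $[r]=\{1,\ldots,r\}$ and $X_r=(x_1,\ldots,x_r)$. The number of nonzero parts of a partition $\lambda$ is $l(\lambda)$, and $\lambda_j=0$ for $j>l(\lambda)$. The complete homogeneous symmetric polynomial $h_k$ is $0$ for $k<0$.

\subsection{Flagged Schur polynomials}
A \emph{flag} is a weakly increasing sequence $\phi=(\phi_1,\ldots,\phi_r)$ of positive integers. Let $H^\phi$ be the linear map on Laurent polynomials in $z_1,\ldots,z_r$ given by $H^\phi(z^\gamma)=\prod_i h_{\gamma_i}(X_{\phi_i})$. For $\gamma\in\mathbb{Z}^r$, the \emph{flagged Schur polynomial} is
\[
s_\gamma^\phi=\det\bigl(h_{\gamma_i-i+j}(X_{\phi_i})\bigr)_{i,j=1}^r
=H^\phi\Bigl(z^\gamma\prod_{i<j}(1-z_i/z_j)\Bigr).
\]
It vanishes if $\gamma_r<0$. If $\gamma$ is a partition, it is the generating function of the semistandard Young tableaux of shape $\gamma$ whose entries in row $i$ are at most $\phi_i$ \cite{Wachs}. When nonzero, this generating function is a key polynomial \cite{RS}.

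\subsection{Flagged Weyl modules}\label{sub:weyl}
Let $Y$ be an $M\times M$ upper triangular matrix with independent indeterminates on and above the diagonal, and give the entries in row $b$ the \emph{weight} $x_b$. The minor $\Delta_{I,C}(Y)$ with rows $I$ and columns $C$ is nonzero if and only if, for every $i$, the $i$-th smallest element of $I$ is at most that of $C$.

Let $D$ be a finite multiset of subsets of $[M]$, called the \emph{columns} of $D$. The \emph{flagged Weyl module} of $D$ is the $\mathbb{Q}$-span of the products $\prod_{C\in D}\Delta_{I_C,C}(Y)$, over all choices of sets $I_C$ with $|I_C|=|C|$. Its \emph{dual character} $\chi_D$ is the generating function of the dimensions of its weight spaces. Every Schubert polynomial is of the form $\chi_D$ by a theorem of Kra\'skiewicz and Pragacz \cite{KP}, and so is every key polynomial. Both facts are stated in these conventions in \cite{FMS}.

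\begin{Example}
If $D$ consists of $d$ copies of $\{m\}$, then $\chi_D=h_d(X_m)$.
\end{Example}

\section{Background on the inhomogeneous TASEP}\label{sec:tasep}
\subsection{The Markov chain}
Let $n\geq 3$. A \emph{state} is a permutation $w=w_1\cdots w_n$, read cyclically. A pair $(w_i,w_{i+1})$, with indices modulo $n$, is an \emph{ascent} if $w_i<w_{i+1}$ and a \emph{descent} otherwise. We write $w^{ab}$ for $w$ with the letters $a$ and $b$ exchanged. Each ascent $(a,b)$ is exchanged at rate $x_a-y_b$. Our $y_b$ is called $y_{n+1-b}$ in \cite{KW}.

The \emph{stationary weights} $\psi_w=\psi_w(x;y)$ are defined by the \emph{balance equations}
\begin{equation}\label{eq:balance}
\sum_{\text{ascents }(a,b)}(x_a-y_b)\,\psi_w=\sum_{\text{descents }(b,a)}(x_a-y_b)\,\psi_{w^{ab}}
\end{equation}
and the normalization $\psi_{\id}=\prod_{a<b}(x_a-y_b)^{b-a-1}$. The chain is irreducible when the rates are positive, so the solution is unique, and this remains so for $y=0$ \cite[Proposition 1]{LW}. In particular, $\psi_w$ is unchanged when $w$ is rotated. We put
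\[
\Theta_w=\frac{\psi_w(x;0)}{\psi_{\id}(x;0)},\qquad t_a=\frac{x_{a+1}}{x_a}.
\]

\subsection{Multiline queues}
A \emph{multiline queue} is a sequence $B_1,\ldots,B_{n-1}$ of subsets of $\mathbb{Z}/n\mathbb{Z}$ with $|B_r|=r$. The site in $B_1$ has label $1$. Suppose $B_{r-1}$ has been labelled. For $i=1,\ldots,r-1$ in turn, the label $i$ starts at its site in $B_{r-1}$ and travels weakly to the left, cyclically, to the first unlabelled site of $B_r$. The remaining site of $B_r$ receives the label $r$. Let $v_{r,i}$ be the number of sites outside $B_r$ that are visited at this stage by $i$ and by no smaller label. The \emph{type} of the queue is the state formed by the labels of $B_{n-1}$, with $n$ at the empty site.

\begin{Theorem}[\cite{AM,AL}]\label{thm:mlq}
We have $\Theta_w=\sum\prod_{i<r}(x_r/x_i)^{v_{r,i}}$, summed over the multiline queues of type $w$.
\end{Theorem}

\subsection{Evil-avoiding states}
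A state is \emph{evil-avoiding} if its rotation beginning with $1$ avoids $2413$, $3214$, $4132$ and $4213$. A nonempty partition $\lambda$ is \emph{valid} if its first part is at most $n-l(\lambda)$ and its last part is less than $n-l(\lambda)$. A possibly empty sequence $(\lambda^1,\ldots,\lambda^k)$ of valid partitions is \emph{admissible} if, for each $i<k$, the first $n-p$ parts of $\lambda^{i+1}$ are equal, where $p$ is the last part of $\lambda^i$.

\begin{Theorem}[{\cite[Theorems 1.11 and 1.12, Proposition 3.11]{KW}}]\label{thm:KW}
If $w$ is evil-avoiding, then $\psi_w$ is a product of linear forms $x_a-y_b$ and double Schubert polynomials. Moreover, there is a bijection between evil-avoiding states up to rotation and admissible sequences, under which
\[
\Theta_w=\prod_{i=1}^k x^{-\lambda^i}\,s_{\lambda^i}^{(n-\lambda^i_1,\,n-\lambda^i_2,\,\ldots)}.
\]
\end{Theorem}

\section{Composition diagrams and slide operators on partitions}\label{sec:operators}
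Let $\cP_n$ be the set of partitions with all parts less than $n$. A \emph{move} on a word carries its first letter to the end. Given $\lambda\in\cP_n$, start with the empty word. For $r=1,\ldots,n-1$ in turn, append the letter $r$ and then make one move for each part of $\lambda$ equal to $n-r$. Finally append $n$, call the resulting state $w(\lambda)$, and go on making moves forever.

The procedure can be undone by repeatedly deleting the last letter $r+1$ and rotating $r$ to the end. Hence every state ending in $n$ is of the form $w(\lambda)$, and $w(\lambda)=w(\mu)$ if and only if, for each $r$, the multiplicities of $n-r$ in $\lambda$ and $\mu$ agree modulo $r$.

The $j$-th move is made on a word of length $\nu_j=n-\lambda_j$, which we call its \emph{level}. The \emph{diagram} of $\lambda$ has rows $1,\ldots,n$, and row $a$ has one box for each move of the letter $a$, in order from left to right. We identify the box of the $j$-th move with the integer $j$ and denote its row by $\row(j)$. The boxes $1,\ldots,N$ form a composition diagram for every $N$. The box following $j$ in its row is $j+\nu_j$, and the first boxes of rows $1,\ldots,n$ are in increasing order.

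\begin{Example}\label{ex:diagram}
Let $n=5$ and $\lambda=(2,2,1,1)$. The successive words are $1$, $12$, $123$, $231$, $312$, $3124$, $1243$, $2431$ and $w(\lambda)=24315$. The first nine boxes, with row $1$ at the top, are
\[
\ytableausetup{mathmode,boxsize=1.3em}
\begin{ytableau}
1&4&8\\2&5\\3&7\\6\\9
\end{ytableau}
\]
\end{Example}

Fix a letter $a$, and let $b$ be its left neighbour in the cyclic word $w(\lambda)$.

\begin{Algorithm}[Backward slide in row $a$]\label{alg:slide}
\hfill
\begin{enumerate}[(i)]
\item Place a mark in the box of row $a$ that is among $l(\lambda)+1,\ldots,l(\lambda)+n$.
\item While the mark is in a box $j$ such that $j-1$ is a box of row $b$, slide the mark one box to the left. If $j$ is the first box of its row, the mark \emph{exits}.
\item If the mark stops in box $i$, let $u_a(\lambda)$ be obtained from $\lambda$ by adding $1$ to $\lambda_i$. If it exits, let $u_a(\lambda)=0$.
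\end{enumerate}
\end{Algorithm}

We call $u_1,\ldots,u_n$ the \emph{slide operators}. Two boxes $j-1$ and $j$ form a \emph{couple} if they have the same level and lie in rows $b$ and $a$ respectively.

\begin{Lemma}\label{lem:shape}
\hfill
\begin{enumerate}
\item If $b<a$, then every box of row $a$, and every box of row $b$ of level at least $a$, belongs to a couple. The mark exits.
\item If $b>a$, then there is a box of level $b$, and the first such box $i$ lies in row $a$. Every box of row $b$, and every box of row $a$ after $i$, belongs to a couple. The mark stops at $i$, and $\mu=u_a(\lambda)$ lies in $\cP_n$. The diagram of $\mu$ is obtained by exchanging the boxes greater than $i$ between rows $a$ and $b$, and $w(\mu)$ is a rotation of $w(\lambda)^{ab}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Moves do not change the cyclic order of the letters. So $b$ is the cyclic left neighbour of $a$ from the moment both are present, and no later letter is appended while $b$ is last and $a$ is first. From that moment on, each move of $b$ is therefore followed at once by a move of $a$ of the same level.

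If $b<a$, then $a$ is appended directly behind $b$, and each move of $a$ arises in this way. This proves (1).

If $b>a$, then $a$ is first when $b$ is appended. No letter can be appended next, so the next step is a move $i$ of the letter $a$, and this is the first move of level $b$. All later moves of $a$ follow moves of $b$. Row $b$ has no box before $i$, so the mark stops at $i$. As $i$ is the first box of its level and $b\geq2$, we have $\mu\in\cP_n$. In the procedure for $\mu$, the $i$-th move is made just before $b$ is appended. The word then ends in $ab$ instead of $ba$, and all later steps are the same with $a$ and $b$ exchanged.
\end{proof}

\begin{Example}
In Example~\ref{ex:diagram}, the slide in row $1$ carries the mark from box $8$ to box $4$ and then to box $1$. Thus $u_1(\lambda)=(3,2,1,1)$. Likewise $u_2(\lambda)=(2,2,1,1,1)$, $u_3(\lambda)=(2,2,2,1)$ and $u_4(\lambda)=u_5(\lambda)=0$.
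\end{Example}

\section{Statement of main results}\label{sec:results}
\subsection{A Pieri rule and the stationary weights}
Let $\lambda\in\cP_n$ and $N\geq l(\lambda)$. Attach a variable $z_j$ to each box $j$. Let $z_{j,b}$ be the variable of the last box of row $b$ that is less than $j$, or $y_b$ if there is no such box, and put
\[
W_\lambda=\prod_{j=1}^N\ \prod_{b\neq\row(j)}(z_j-z_{j,b}).
\]
A \emph{filling} $\tau$ assigns to each box $j\leq N$ an entry $\tau(j)\in[\nu_j]$. For a polynomial $F$ in $z_1,\ldots,z_N$, let
\[
\langle F\rangle_\lambda=\sum_{\tau}\frac{F(x_{\tau(1)},\ldots,x_{\tau(N)})}{\prod_{j=1}^N\prod_{a\in[\nu_j]\setminus\{\tau(j)\}}(x_{\tau(j)}-x_a)}.
\]
This is a divided difference in each variable, so
\begin{equation}\label{eq:divdiff}
\langle z^\gamma\rangle_\lambda=\prod_j h_{\gamma_j-\nu_j+1}(X_{\nu_j}).
\end{equation}
Increasing $N$ by one adds a box of level $n$ and multiplies $W_\lambda$ by a monic polynomial of degree $n-1$ in the new variable. By \eqref{eq:divdiff}, this does not change $\langle FW_\lambda\rangle_\lambda$. We may therefore take $N$ as large as we please.

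\begin{Definition}
For $\lambda\in\cP_n$, let
\[
\Phi_\lambda=\langle W_\lambda\rangle_\lambda,\qquad
\rho_\lambda=\prod_{j=1}^{l(\lambda)}\ \prod_{b=\nu_j+1}^n(x_{\row(j)}-y_b).
\]
\end{Definition}

For $y=0$, the factors of $W_\lambda$ indexed by $j$ have product $z_j^{n-1}\prod_{i<j<i+\nu_i}(1-z_i/z_j)$. Taking $N=l(\lambda)$ and $\nu=(\nu_1,\ldots,\nu_N)$ in \eqref{eq:divdiff} gives
\begin{equation}\label{eq:raising}
\Phi_\lambda(x;0)=H^\nu\Bigl(z^\lambda\prod_{\substack{i<j\leq N\\ j<i+\nu_i}}(1-z_i/z_j)\Bigr).
\end{equation}

\begin{Theorem}[Pieri rule]\label{thm:pieri}
For every $\lambda\in\cP_n$,
\[
\sum_{\text{ascents }(a,b)\text{ of }w(\lambda)}(x_a-y_b)\cdot\Phi_\lambda=\sum_{a\,:\,u_a(\lambda)\neq0}\Phi_{u_a(\lambda)}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:formula}
For every $\lambda\in\cP_n$, we have $\psi_{w(\lambda)}=\psi_{\id}\,\Phi_\lambda/\rho_\lambda$.
\end{Theorem}

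\begin{Example}
Let $n=4$, $y=0$ and $\lambda=(1)$, so that $w(\lambda)=2314$. The Pieri rule reads $(x_1+x_2)\Phi_{(1)}=\Phi_{(2)}+\Phi_{(1,1)}$, that is,
\[
(x_1+x_2)(x_1+x_2+x_3)=(x_1^2+x_1x_2+x_2^2)+(x_1x_2+x_1x_3+x_2x_3).
\]
\end{Example}

\subsection{The classification of product formulas}
Our main theorem is the following. In it, a monomial may have any nonzero rational coefficient.

\begin{Theorem}\label{thm:main}
For a state $w$, the following are equivalent.
\begin{enumerate}
\item The state $w$ is evil-avoiding.
\item $\psi_w(x;y)$ is a product of linear forms $x_a-y_b$ and double Schubert polynomials.
\item $\psi_w(x;0)$ is a monomial times a product of Schubert polynomials.
\item $\psi_w(x;0)$ is a monomial times a product of key polynomials.
\item $\psi_w(x;0)$ is a monomial times a product of dual characters of flagged Weyl modules.
\end{enumerate}
\end{Theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(5)$ and $(1)\Rightarrow(4)\Rightarrow(5)$ follow from Theorem~\ref{thm:KW} and Section~\ref{sec:poly}. What is new is $(5)\Rightarrow(1)$. Taking a product with one factor in (3) gives the assertion of Kim and Williams discussed in the introduction.

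\begin{Corollary}
If $w$ is not evil-avoiding and $\psi_w(x;0)$ is a monomial times a polynomial $P$, then the Schubert expansion of $P$ has at least two terms.
\end{Corollary}

\section{Proof of the Pieri rule}\label{sec:pieri}
\subsection{The effect of a slide}
The \emph{value} of a mark in box $j$ is $\langle z_jW_\lambda\rangle_\lambda$. We show that it does not change during a slide. The proof rests on the following cancellation.

\begin{Lemma}\label{lem:cancel}
Consider $s$ disjoint pairs of boxes, the two boxes of each pair having the same level. If a polynomial $A$ is antisymmetric in the two variables of each pair, and a polynomial $G$ has degree less than $s$ in the variables $z_j$, then $\langle AG\rangle_\lambda=0$.
\end{Lemma}
\begin{proof}
We may assume that $G$ is a monomial in the $z_j$. It then omits both variables of some pair. Exchanging the entries of these two boxes is an involution on fillings that negates the summand.
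\end{proof}

\begin{Lemma}\label{lem:slide}
Let $b$ be the left neighbour of $a$ in $w(\lambda)$, and let $j$ be the box where the slide in row $a$ starts. Then
\[
\langle z_jW_\lambda\rangle_\lambda=
\begin{cases}
y_a\Phi_\lambda&\text{if }b<a,\\
x_b\Phi_\lambda+\Phi_{u_a(\lambda)}&\text{if }b>a.
\end{cases}
\]
\end{Lemma}
\begin{proof}
Choose $N>j$ in row $a$. Let $(j_1-1,j_1)$ be a couple with $j_1\leq N$, and let $(j_1-1,j_1),\ldots,(j_s-1,j_s)$ be this couple and those following it, up to $j_s=N$. By Lemma~\ref{lem:shape}, they contain all boxes of rows $a$ and $b$ from $j_1-1$ to $N$. Put $\zeta=z_{j_1-1,a}$. This is the variable of the box to the left of $j_1$, or $y_a$ if there is none. Then
\begin{equation}\label{eq:factor}
W_\lambda=(z_{j_1-1}-\zeta)\,A\,G,\qquad G=\prod_{r=2}^s(z_{j_r-1}-z_{j_{r-1}}),
\end{equation}
where $A$ is the product of the remaining factors.

The polynomial $A$ is antisymmetric in each of the $s$ couples. Indeed, its factors involving the $r$-th couple are of three kinds. The first is $z_{j_r}-z_{j_r-1}$. The second compares the two boxes with a third row $c$, and these factors form a symmetric product because $z_{j_r-1,c}=z_{j_r,c}$. The third comes from a later box $k$ of a third row, and these factors occur in products $(z_k-z_{j_r-1})(z_k-z_{j_r})$.

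Now $(z_{j_1}-\zeta)(z_{j_1-1}-\zeta)A$ is also antisymmetric in each couple, and $G$ has degree $s-1$. By Lemma~\ref{lem:cancel},
\[
\langle z_{j_1}W_\lambda\rangle_\lambda=\langle\zeta W_\lambda\rangle_\lambda.
\]
Since the first couple was arbitrary, each step of the slide preserves the value of the mark. If $b<a$, the mark exits, and its value is $y_a\Phi_\lambda$.

Suppose $b>a$. Let $i$ be the box where the mark stops, let $\mu=u_a(\lambda)$, and take $j_1$ to be the box following $i$ in row $a$, so that $\zeta=z_i$. By Lemma~\ref{lem:shape}, the diagram of $\mu$ is obtained by interchanging the rows of the two boxes in every couple. This leaves $A$ and $G$ unchanged. The box $j_1-1$ now lies in row $a$, and row $b$ has no earlier box, so
\[
W_\mu=(z_{j_1-1}-y_b)AG=W_\lambda+(z_i-y_b)AG.
\]
The level of $i$ has dropped from $b$ to $b-1$, so $\langle F\rangle_\mu=\langle(z_i-x_b)F\rangle_\lambda$ for all $F$. As $i$ belongs to none of the $s$ couples, Lemma~\ref{lem:cancel} gives $\langle(z_i-x_b)(z_i-y_b)AG\rangle_\lambda=0$. Hence $\Phi_\mu=\langle z_iW_\lambda\rangle_\lambda-x_b\Phi_\lambda$, as required.
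\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
The slides start in the boxes $l(\lambda)+1,\ldots,l(\lambda)+n$. For any two of these, the difference of their variables divides $W_\lambda$. In a filling that contributes, their entries therefore form a permutation of $[n]$, and the values of the $n$ marks add up to $(x_1+\cdots+x_n)\Phi_\lambda$. By Lemma~\ref{lem:slide},
\[
(x_1+\cdots+x_n)\Phi_\lambda=\sum_{\text{ascents }(a,b)}y_b\Phi_\lambda+\sum_{\text{descents }(b,a)}\bigl(x_b\Phi_\lambda+\Phi_{u_a(\lambda)}\bigr).
\]
Each letter is the left member of exactly one ascent or descent, and the theorem follows.
\end{proof}

\subsection{From the Pieri rule to the balance equations}
Many partitions give the same state. The next lemma compares them.

\begin{Lemma}\label{lem:rect}
Let $1\leq r<n$, and let $\mu$ be obtained from $\lambda$ by adding $r$ parts equal to $n-r$. Put $R=\prod_{a\leq r<b}(x_a-y_b)$. Then $\Phi_\mu=R\,\Phi_\lambda$ and $\rho_\mu=R\,\rho_\lambda$.
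\end{Lemma}
\begin{proof}
Let $q_1\cdots q_r$ be the word just after $r$ is appended. The procedure for $\mu$ makes $r$ extra moves at this point. They move each of $1,\ldots,r$ once and restore the word, so $\rho_\mu=R\rho_\lambda$.

Let $\zeta_i$ be the variable of the last box of row $q_i$ at this point, or $y_{q_i}$ if there is none. The factors of $W_\lambda$ indexed by later boxes have product $f(\zeta_1,\ldots,\zeta_r)$, where the coefficients of $f$ involve only the later variables and $y_{r+1},\ldots,y_n$. The degree of $f$ in its $i$-th argument is less than $i$, since only $i-1$ moves precede the next move of $q_i$.

In a contributing filling for $\mu$, the entries of the extra boxes form a permutation $\sigma$ of $[r]$. Summing over $\sigma$ first, we see that $\Phi_\mu$ is obtained from the expression for $\Phi_\lambda$ by replacing $f(\zeta)$ with
\[
R\sum_{\sigma}f(x_{\sigma(1)},\ldots,x_{\sigma(r)})\prod_{i<j}\frac{x_{\sigma(i)}-\zeta_j}{x_{\sigma(i)}-x_{\sigma(j)}}.
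\]
The sum equals $f(\zeta)$, by the usual interpolation argument. Regard the $\zeta_i$ as indeterminates. Both sides have degree less than $i$ in $\zeta_i$, and they agree when $\zeta$ is a permutation of $X_r$. A polynomial with these degree bounds that vanishes at all such permutations is zero: by induction on $r$ it vanishes identically for each of the $r$ values $\zeta_r=x_a$, and its degree in $\zeta_r$ is less than $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:rect}, the quotient $\Phi_\lambda/\rho_\lambda$ depends only on $w(\lambda)$. Extend it to all states by rotation. Let $(b,a)$ be a descent of $w(\lambda)$. The two boxes of a couple have the same level, so Lemma~\ref{lem:shape} gives $\rho_{u_a(\lambda)}=(x_a-y_b)\rho_\lambda$. Dividing the Pieri rule by $\rho_\lambda$ now gives \eqref{eq:balance}. The empty partition gives the identity state and the quotient $1$, so uniqueness completes the proof.
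\end{proof}

\section{Faces of the stationary weights}\label{sec:faces}
From now on $y=0$. By Theorem~\ref{thm:mlq}, $\Theta_w$ is a polynomial in $t_1,\ldots,t_{n-2}$. Its \emph{face} on an interval $[\alpha,m]$ is obtained by setting $t_a=0$ for all $a\notin[\alpha,m]$.

\subsection{Gap sequences}
For $1\leq a\leq n-2$, let $d_a=d_a(w)$ be the number of letters greater than $a+1$ that we pass when going cyclically to the right from $a$ to $a+1$. Thus $0\leq d_a<n-a$. Inserting the letters $m,m-1,\ldots,1$ in turn shows that $d_1,\ldots,d_m$ determine the positions of $1,\ldots,m+1$ up to rotation. In particular, the whole \emph{gap sequence} $d$ determines $w$ up to rotation.

For $\lambda\in\cP_n$, let $c_a(\lambda)$ be the sum of $\lambda_j$ over the boxes $j$ of row $a$. Theorem~\ref{thm:formula} says that
\begin{equation}\label{eq:theta}
\Theta_{w(\lambda)}=x^{-c(\lambda)}\,\Phi_\lambda(x;0).
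\end{equation}

\begin{Lemma}\label{lem:gaps}
We have $d_a(w(\lambda))\equiv c_a(\lambda)-c_{a+1}(\lambda)\pmod{n-a}$.
\end{Lemma}
\begin{proof}
Let $N_{a,b}$ be the number of moves of $a$ made before $b$ is appended, so that $c_a(\lambda)=\sum_{b>a}N_{a,b}$. Once $a+1$ is present, the letters $a$ and $a+1$ move alternately, beginning with $a$. For $b>a+1$ we therefore have $N_{a,b}-N_{a+1,b}=N_{a,a+1}+\epsilon_b$, where $\epsilon_b=1$ if $a+1$ precedes $a$ when $b$ is appended, and $\epsilon_b=0$ otherwise. Since $\sum_b\epsilon_b=d_a$, we get $c_a-c_{a+1}=(n-a)N_{a,a+1}+d_a$.
\end{proof}

\begin{Lemma}\label{lem:faces}
\hfill
\begin{enumerate}
\item The constant term of $\Theta_w$ is $1$, and for fixed $n$ the face on $[1,m]$ depends only on $d_1,\ldots,d_m$.
\item If $n\geq4$, setting $t_1=0$ in $\Theta_w$ gives $\Theta_{\bar w}(t_2,\ldots,t_{n-2})$, where $\bar w$ is obtained by deleting $1$ and lowering the other letters by $1$.
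\item The face on $[a,a]$ is $1+t_a+\cdots+t_a^{d_a}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) In a multiline queue, $v_{r,i}=0$ for all $i$ if and only if $B_{r-1}\subset B_r$, and then no label changes its site. The queues contributing to the face on $[1,m]$ are those where this holds for all $r\geq m+2$. They correspond to the sequences $B_1,\ldots,B_{m+1}$ whose final labels occupy the positions of $1,\ldots,m+1$ in $w$. The case $m=0$ gives the constant term.

(2) Divide \eqref{eq:balance} by $x_1$ and set $t_1=0$. This shows that $\Theta_w|_{t_1=0}$ is unchanged when the letter $1$ moves one step, so it depends only on the cyclic word $\bar w$. Now add the equations \eqref{eq:balance} over the $n-1$ ways of inserting a smallest letter into this cyclic word. The terms with rate $x_1$ cancel, and each adjacent pair of $\bar w$ remains adjacent in $n-2$ of the words. Dividing by $(n-2)x_2$ and setting $t_1=0$ gives the balance equation for $\bar w$. The normalizations agree at the identity.

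(3) By (2) we may assume $a=1$. By (1) and Lemma~\ref{lem:gaps} we may assume $w=w(\lambda)$ with $\lambda=(d_1)$. Then $\Theta_w=x_1^{-d_1}h_{d_1}(X_{n-d_1})$ by \eqref{eq:raising} and \eqref{eq:theta}, and $n-d_1\geq2$.
\end{proof}

\subsection{Critical runs}
Call an index $a$ \emph{active} if $d_a>0$. A \emph{run} is a nonempty sequence $a_1<\cdots<a_s$ of active indices, with no other active index between them, such that $d_{a_i}<n-a_{i+1}$ for all $i<s$. It is \emph{flat} if
\[
d_{a_1}+\cdots+d_{a_s}\leq n-a_s.
\]
A run is \emph{critical} if it is minimal under inclusion among the runs that are not flat. A run with one element is flat, so a critical run has at least two.

\begin{Lemma}\label{lem:critical}
A state that is not evil-avoiding has a critical run.
\end{Lemma}
\begin{proof}
Suppose every run of $w$ is flat. List the maximal runs in increasing order, and let $\lambda^i$ be the partition with $d_a$ columns of height $a$ for each $a$ in the $i$-th of them. Flatness and the bound $d_a<n-a$ show that $\lambda^i$ is valid. If $a$ ends the $i$-th run and $a'$ begins the next, then $a'\geq n-d_a$. Here $d_a$ is the last part of $\lambda^i$, and the first $a'$ parts of $\lambda^{i+1}$ are equal. So the sequence is admissible.

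Let $w'$ be the evil-avoiding state given by Theorem~\ref{thm:KW}. Validity gives $n-\lambda^i_a\geq a+1$ for $a\leq l(\lambda^i)$. Hence the face of $\Theta_{w'}$ on $[a,a]$ has degree $\sum_i(\lambda^i_a-\lambda^i_{a+1})=d_a(w)$. By Lemma~\ref{lem:faces}(3), $w$ and $w'$ have the same gap sequence, so $w$ is a rotation of $w'$.
\end{proof}

Passing from $w$ to $\bar w$ discards $d_1$ and lowers $n$ and all other indices by $1$, which does not affect the inequalities above. By Lemma~\ref{lem:faces}(2), it is therefore enough to compute the face on a critical run that begins at $1$.

\begin{Proposition}\label{prop:face}
Suppose $w$ has a critical run with first element $1$ and last element $m$. Put $c_a=d_a+\cdots+d_m$ for $a\leq m$, and $c_{m+1}=0$. Let
\begin{gather*}
f=\max(n-m,\ c_1-c_m),\qquad e=c_1-f,\\
\phi_1=n-f,\qquad \phi_i=\min(n-c_i,\ m+1)\quad(2\leq i\leq m+1).
\end{gather*}
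Then the face of $\Theta_w$ on $[1,m]$ is
\begin{equation}\label{eq:face}
\theta=x^{-c}\sum_{k=0}^{e}s^\phi_{(c_1-k,\,c_2,\,\ldots,\,c_m,\,k)}.
\end{equation}
All these shapes are partitions, $e\geq1$, and $\phi_i\geq i+1$ for $i\leq m$. If the run has only two elements, then $\phi=(m,m+1,\ldots,m+1)$ and $e<\min(d_1,d_m)$.
\end{Proposition}
\begin{proof}
Let $m'$ be the second largest element of the run, and put $g=n-f$. Since the run is critical,
\[
c_1>n-m,\qquad c_2\leq n-m,\qquad c_1-c_m\leq n-m'.
\]
Hence $1\leq e\leq c_m$, $f\geq c_2$ and $m'\leq g\leq m$. If $m'=1$, then $c_1-c_m=d_1<n-m$ by the definition of a run. So $g=m$, and $e=d_1+d_m-(n-m)$ is less than both $d_1$ and $d_m$. In all cases $g\geq2$. Together with $c_m=d_m<n-m$, these inequalities give all the assertions after \eqref{eq:face}.

Consider $\lambda=(f,c_2,\ldots,c_m,e)$. If $g<m$, then $e=c_m$. Since $g\geq m'$, in all cases
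\begin{equation}\label{eq:equalparts}
\lambda_{g+1}=\cdots=\lambda_{m+1}=e.
\end{equation}
In the diagram of $\lambda$, the box following $1$ is $g+1$. For $i\geq2$ the box following $i$ is at least $m+2$, because $\nu_i\geq m$. So the boxes in $[m+1]\setminus\{g+1\}$ are the first boxes of rows $1,\ldots,m$. By \eqref{eq:equalparts} we get $c(\lambda)=(c_1,\ldots,c_m,0,\ldots,0)$. Lemma~\ref{lem:gaps} shows that $w(\lambda)$ and $w$ have the same $d_1,\ldots,d_m$. By Lemma~\ref{lem:faces}(1) and \eqref{eq:theta}, we obtain $x^c\theta$ from $\Phi_\lambda(x;0)$ by setting $x_a=0$ for $a>m+1$.

The only pairs missing from the product in \eqref{eq:raising} are the $(1,j)$ with $j>g$. Expanding the reciprocals of these factors gives
\[
x^c\theta=\sum_{k\geq0}H^\phi\Bigl(z^\lambda\prod_{i<j}(1-z_i/z_j)\cdot z_1^k\,h_k(z_{g+1}^{-1},\ldots,z_{m+1}^{-1})\Bigr),
\]
where only finitely many terms are nonzero. Put $\xi_r=z_{g+r}^{-1}$ for $1\leq r\leq q=m+1-g$, and $\xi^\delta=\xi_2\xi_3^2\cdots\xi_q^{q-1}$. By \eqref{eq:equalparts}, the map $H^\phi$ is invariant under permutations of the $\xi_r$, and $z^\lambda\prod_{i<j}(1-z_i/z_j)$ is $\xi^\delta$ times an antisymmetric function of them. By the bialternant formula, $\xi^\delta h_k(\xi)$ and $\xi^\delta\xi_q^k$ have the same antisymmetrization. We may thus replace $h_k(\xi)$ by $z_{m+1}^{-k}$, and the $k$-th term becomes $s^\phi_{(f+k,c_2,\ldots,c_m,e-k)}$. It vanishes for $k>e$, and replacing $k$ by $e-k$ gives \eqref{eq:face}.
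\end{proof}

\begin{Example}
For $n=5$, the states $15324$, $15243$ and $13524$ have gap sequences $(2,2,0)$, $(1,1,1)$ and $(2,1,1)$. The computation in the proof, carried out without setting any variable to zero, gives respectively
\begin{align*}
\Phi_{(3,2,1)}&=s_{(4,2)}^{(2,3)}+s_{(3,2,1)}^{(2,3,4)}=\mathfrak{S}_{164235}+\mathfrak{S}_{15432},\\
\Phi_{(2,2,1,1)}&=s_{(3,2,1)}^{(3,3,4)}+s_{(2,2,1,1)}^{(3,3,4,4)}=\mathfrak{S}_{146325}+\mathfrak{S}_{24531},\\
\Phi_{(3,2,1,1)}&=s_{(4,2,1)}^{(2,3,4)}+s_{(3,2,1,1)}^{(2,3,4,4)}=\mathfrak{S}_{164325}+\mathfrak{S}_{25431}.
\end{align*}
These sums of Schubert polynomials agree with the tables in \cite{KW,LW}.
\end{Example}

We will need some coefficients of $\theta$. A \emph{chain} from $p$ to $q$ is a sequence $p=p_0<\cdots<p_r=q$ such that $c_{p_{i+1}}<c_{p_i}$ and $p_{i+1}\leq\phi_{p_i}$ for all $i$. Note that $\phi_p=\phi_{p'}$ whenever $c_p=c_{p'}$.

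\begin{Lemma}\label{lem:chains}
For $1\leq p<q\leq m+1$, the coefficient of $x_q/x_p$ in $\theta$ is the number of chains from $p$ to $q$, increased by $1$ if $(p,q)=(1,m+1)$.
\end{Lemma}
\begin{proof}
The $k$-th term of \eqref{eq:face} is $(t_1\cdots t_m)^k$ times a polynomial in the $t_a$ with constant term $1$. So the terms with $k\geq1$ contribute exactly the extra $1$.

Consider a tableau of shape $c$ that contributes $x_q/x_p=t_p\cdots t_{q-1}$. A column of height $h$ with $r$ entries outside $[h]$ contributes a multiple of $t_h^r$. So each column is either $[h]$ or $([h]\setminus\{p'\})\cup\{q'\}$ with $p'\leq h<q'$, and the intervals $[p',q'-1]$ of the altered columns partition $[p,q-1]$.

Suppose the column to the right of such an altered column has height $h'\geq p'$. Its entry in row $p'$ exceeds $p'$, so it is altered too, and both intervals contain $h'$. This is impossible. Hence the altered column is the last one of its height and $c_{p'}=c_h$, so that $p'$ determines the column. The inequality $q'>h$ then means $c_{q'}<c_{p'}$, and the flag condition means $q'\leq\phi_{p'}$. Conversely, any such alterations give a semistandard tableau obeying the flag. The tableaux therefore correspond to the chains.
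\end{proof}

\section{The converse of the Kim--Williams theorem}\label{sec:converse}
Throughout this section we assume that $\psi_w(x;0)$ is a monomial times $\chi_{D_1}\cdots\chi_{D_r}$.

\subsection{The subspaces attached to a product}
Take upper triangular matrices $Y_1,\ldots,Y_r$ of a common size $M\geq n$, as in Subsection~\ref{sub:weyl}, in disjoint sets of indeterminates. Let $K$ be the field that they generate over $\mathbb{Q}$. A column $C$ of $D_i$, of size $a$, determines the subspace $V\subset K^M$ spanned by the columns of $Y_i$ indexed by $C$. Since $\Delta_{[a],C}(Y_i)\neq0$, this is the column space of a unique matrix
\[
\begin{pmatrix}I_a\\ Z\end{pmatrix},\qquad Z=(Z_{q,p})_{p\leq a<q},
\]
which we call its \emph{normal form}. The entry $Z_{q,p}$ has weight $x_q/x_p=t_p\cdots t_{q-1}$. Up to sign, the minors of $Z$, including the empty minor $1$, are the quotients $\Delta_{I,C}(Y_i)/\Delta_{[a],C}(Y_i)$. In particular,
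\begin{equation}\label{eq:nonzero}
Z_{q,p}\neq0\quad\Longleftrightarrow\quad q\leq\max C\ \text{ and }\ [p]\not\subset C.
\end{equation}
A column $C=[a]$ only contributes a monomial factor, and we discard it. For every other column, $Z_{a+1,a}\neq0$.

Let $\cM\subset K$ be the $\mathbb{Q}$-span of the products formed by choosing one minor of $Z$ for each column of each $D_i$. The generating function of its weight spaces is $\chi_{D_1}\cdots\chi_{D_r}$ divided by a monomial. Like $\Theta_w$, it is a polynomial in the $t_a$ with constant term $1$. Hence
\begin{equation}\label{eq:character}
\text{the generating function of the weight spaces of $\cM$ is }\Theta_w.
\end{equation}

Let $V$ and $V'$ come from two columns of sizes $a\leq a'$, with matrices $Z$ and $Z'$. Define a column vector $v$ and a row vector $\eta$ by
\begin{align*}
v&=(0,\ldots,0,1,Z_{a+1,a},\ldots,Z_{M,a})^{T},\\
\eta&=(-Z'_{a'+1,1},\ldots,-Z'_{a'+1,a'},1,0,\ldots,0).
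\end{align*}
Up to scalars, $v$ is the only vector of $V$ whose first $a-1$ coordinates vanish, and $\eta$ is the only row vector supported on $[a'+1]$ that annihilates $V'$.

If $U$ is an invertible upper triangular matrix over $\mathbb{Q}$, the substitution $Y_i\mapsto UY_i$ for all $i$ is an automorphism $\sigma_U$ of $K$. It carries $V$ and $V'$ to $UV$ and $UV'$. If $U$ agrees with the identity outside the block with rows and columns $a,\ldots,a'+1$, the description of $v$ and $\eta$ shows that
\begin{equation}\label{eq:equivariance}
\sigma_U(v)\text{ and }\sigma_U(\eta)\text{ are nonzero multiples of }Uv\text{ and }\eta U^{-1}.
\end{equation}

\begin{Lemma}\label{lem:pair}
Suppose $V\not\subset V'$. Then $\eta v\neq0$, and those of the products $\eta_bv_b$, for $a\leq b\leq a'+1$, that are nonzero are linearly independent over $\mathbb{Q}$.
\end{Lemma}
\begin{proof}
For $g\in GL_M(K)$, let $F(g)$ be the scalar $\eta v$ formed from $gV$ and $gV'$. This is a rational function of $g$, regular wherever both normal forms exist. We have $F(U)=\sigma_U(F(1))$ for $U$ upper triangular over $\mathbb{Q}$, and $F(Lg)=F(g)$ for $L$ lower unitriangular. The products $LU$ are Zariski dense, so $F(1)=0$ would force $F=0$.

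Choose $v_0\in V\setminus V'$ and a row vector $\eta_0$ annihilating $V'$ with $\eta_0v_0\neq0$. Let the first $a-1$ rows of $g$ be generic among the row vectors annihilating $v_0$, let row $a'+1$ be $\eta_0$, and let the other rows be generic. The first $a$ rows are independent on $V$. The first $a'$ rows are independent on $V'$, because $v_0\notin V'$. So $g$ is invertible, both normal forms exist, and $F(g)$ is a nonzero multiple of $\eta_0v_0$. Hence $\eta v=F(1)\neq0$.

By \eqref{eq:nonzero}, the indices $b$ with $\eta_bv_b\neq0$ form an interval $J$. Suppose $\sum_{b\in J}\gamma_b\eta_bv_b=0$ with $\gamma_b\in\mathbb{Q}$. For $b,b+1\in J$, apply \eqref{eq:equivariance} to the matrix $U$ that adds coordinate $b+1$ to coordinate $b$. Subtracting the original relation leaves $(\gamma_b-\gamma_{b+1})\eta_bv_{b+1}=0$. So all the $\gamma_b$ are equal, and they vanish because $\eta v\neq0$.
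\end{proof}

\begin{Lemma}\label{lem:columns}
For $1\leq a\leq n-2$, there are exactly $d_a$ columns of size $a$ in $D_1,\ldots,D_r$ together, and they all determine the same subspace.
\end{Lemma}
\begin{proof}
The space of weight $t_a^k$ in $\cM$ is spanned by products of the entries $Z_{a+1,a}$ of $k$ of the columns of size $a$. By \eqref{eq:character} and Lemma~\ref{lem:faces}(3), there are $d_a$ such columns, and any two of these entries are linearly dependent. For $a=a'$, the two products in Lemma~\ref{lem:pair} are $-Z'_{a+1,a}$ and $Z_{a+1,a}$. So $V\subset V'$, and the dimensions agree.
\end{proof}

For active $a$, we denote this subspace by $V_a$ and its matrix by $Z^a$.

\subsection{Comparison with a critical face}
Suppose now that $w$ has a critical run, with first element $\alpha$. Subtract $\alpha-1$ from $n$, from the indices of $x$, $t$, $d$, $V_a$ and $Z^a$, and from the numbers of all rows and columns of our matrices. This is only a renumbering, and the run now goes from $1$ to some $m$. By Lemma~\ref{lem:faces}(2), the corresponding face of $\Theta_w$ is the polynomial $\theta$ of Proposition~\ref{prop:face}, whose notation we keep.

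By \eqref{eq:character}, $\theta$ is the generating function of the subspace $\cM'\subset\cM$ formed using only the entries $Z^a_{q,p}$ with $1\leq p\leq a<q\leq m+1$.

\begin{Lemma}\label{lem:support}
For active $a$ and $1\leq p\leq a<q\leq m+1$, we have $Z^a_{q,p}\neq0$ if and only if $q\leq\phi_a$.
\end{Lemma}
\begin{proof}
The weight of a minor formed from these entries has degree $1$ in $t_1$ if the minor uses column $1$, and degree $0$ otherwise. The tableau of shape $c$ with row $i$ filled by $i+1$ gives a term of $\theta$ of degree $c_1=d_1+\cdots+d_m$ in $t_1$. So every $Z^a$ with $a\in[m]$ active has a nonzero entry in column $1$. By \eqref{eq:nonzero}, whether $Z^a_{q,p}$ vanishes is then independent of $p\in[a]$.

Fix $1\leq p<q\leq m+1$, and consider the largest exponent of $x_q$ in the terms of $\theta$ not involving $t_1,\ldots,t_{p-1}$. Computed from $\cM'$, it is the sum of $d_a$ over the active $a$ with $p\leq a<q$ and $Z^a_{q,a}\neq0$.

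Computed from \eqref{eq:face}, it is the sum of $d_a$ over the $a$ with $p\leq a<q\leq\phi_a$. To see this, note that the shape $c$ has $d_a$ columns of height $a$, and each contains $q$ at most once. Those with $a\geq q$ are accounted for by the factor $x^{-c}$. Those with $a<p$ must be equal to $[a]$, and those with $\phi_a<q$ cannot contain $q$. The bound is attained by filling row $i$ with $i$ and then putting $q$ in the last box of each remaining column. The shapes with $k\geq1$ contribute only when $p=1$. They arise from $c$ by removing $k$ columns of height $1$ and lengthening $k$ columns of height $m$, so they do not raise the bound, as $\phi_m=m+1$.

The two sums agree for every $p<q$, and taking successive differences proves the lemma.
\end{proof}

\begin{Lemma}\label{lem:notnested}
There are consecutive elements $a<a'$ of the critical run with $V_a\not\subset V_{a'}$.
\end{Lemma}
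\begin{proof}
Suppose the subspaces are nested. For $p\in[m]$, let $h$ be the least active index with $h\geq p$, and let $\xi_p$ be column $p$ of the normal form of $V_h$. For active $a\in[m]$, the vectors $\xi_1,\ldots,\xi_a$ lie in $V_a$, vanish in all coordinates before $1$, and form a unitriangular matrix in rows $1,\ldots,a$. Multiplying by the inverse of this matrix gives columns $1,\ldots,a$ of the normal form of $V_a$. So $\cM'$ lies in the $\mathbb{Q}$-algebra generated by the coordinates $(\xi_p)_q$ with $p<q\leq m+1$.

The coordinate $(\xi_p)_q$ has weight $x_q/x_p$. By Lemma~\ref{lem:support}, it is nonzero only if $c_q<c_p$ and $q\leq\phi_p$. The space of weight $x_{m+1}/x_1$ in this algebra is therefore spanned by one product for each chain from $1$ to $m+1$. By Lemma~\ref{lem:chains}, the space of that weight in $\cM'$ has dimension one more than the number of chains, which is a contradiction.
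\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove $(5)\Rightarrow(1)$. Suppose that (5) holds and $w$ is not evil-avoiding. Lemma~\ref{lem:critical} gives a critical run, and Lemma~\ref{lem:notnested} gives consecutive elements $a<a'$ of it with $V_a\not\subset V_{a'}$. Form $v$ and $\eta$ from these two subspaces.

By Lemma~\ref{lem:support}, the product $\eta_bv_b$ is nonzero for $a\leq b\leq\min(\phi_a,a'+1)$. These products lie in $\cM'$ and have weight $x_{a'+1}/x_a$, and they are independent by Lemma~\ref{lem:pair}. On the other hand, $c_b$ is constant for $a<b\leq a'$. So a chain from $a$ to $a'+1$ is determined by its second term $b$, which satisfies $a<b\leq\min(\phi_a,a'+1)$. Thus the coefficient of $x_{a'+1}/x_a$ in $\theta$ exceeds the number of chains. By Lemma~\ref{lem:chains} we have $a=1$ and $a'=m$, so the run has two elements. Proposition~\ref{prop:face} now gives
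\[
\phi=(m,m+1,\ldots,m+1),\qquad e<\min(d_1,d_m).
\]

Restrict $v$ and $\eta$ to the coordinates $1,\ldots,m+1$, which does not change $\eta v$. By Lemmas~\ref{lem:pair} and~\ref{lem:support},
\[
v_{m+1}=0,\qquad v_m\neq0,\qquad\eta_1\neq0,\qquad\eta v\neq0.
\]
The upper triangular group in $GL_{m+1}(K)$ acts transitively on the pairs with these properties, taken up to scalars. Indeed, we first carry $v$ to the $m$-th unit vector. Keeping $v$ fixed, we use $\eta_1$ to clear every $\eta_b$ with $b\neq1,m$, and then rescale the two remaining coordinates, which are nonzero.

By \eqref{eq:equivariance}, a bihomogeneous polynomial over $\mathbb{Q}$ in $v_1,\ldots,v_m$ and $\eta_1,\ldots,\eta_{m+1}$ that vanishes at our pair vanishes at its translates by rational upper triangular matrices. It therefore vanishes on the whole orbit, which is dense, and so it is zero. Hence the monomials of bidegree $(d_1,d_m)$ in these coordinates are linearly independent. Since $v_1=\eta_{m+1}=1$, they span $\cM'$. It follows that
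\[
x^c\theta=h_{d_1}(X_m)\,s_{(d_m^{\,m})}(X_{m+1}),
\]
where $(d_m^{\,m})$ is the rectangle with $m$ rows of length $d_m$.

Take the coefficient of $x_{m+1}^{d_m}$. By the classical Pieri rule, the right side gives
\[
h_{d_1}(X_m)\,s_{(d_m^{\,m-1})}(X_m)=\sum_{k=0}^{\min(d_1,d_m)}s_{(c_1-k,\,d_m^{\,m-2},\,k)}(X_m).
\]
In a tableau counted by \eqref{eq:face}, the entry $m+1$ cannot occur in the first row. If it occurs $d_m$ times, it fills the last box of each of the first $d_m$ columns. So the left side gives the same sum with $k$ running only from $0$ to $e$. All the summands are nonzero with nonnegative coefficients, and $e<\min(d_1,d_m)$. This contradiction completes the proof.
\end{proof}

\end{document}
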